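\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Color isomorphic four-cycles:\\ a short proof of the linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ge, Jing, Xu and Zhang (arXiv: 2004.01932) proved that $K_{n}$ has a proper
edge-coloring with $O(n)$ colors in which no three vertex-disjoint copies of
$C_{4}$ are color-isomorphic. In this paper, we give a short proof of their
theorem, coloring the edge $xy$ by $(x-y)^{2}+x+y$ modulo a prime. Expanding
one square shows that a four-cycle can be recovered from its colors up to the
choice of a square root. The same polynomial also reduces the number of colors
from $(3+o(1))n$ to $(2+o(1))n$.
\end{abstract}

\medskip

\noindent {\it Key words and phrases\/}: Color-isomorphic copies, proper
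edge-coloring, finite field.

\smallskip

\noindent {\it AMS subject classifications\/}: 05C15, 05C35, 11T06.

\section{Introduction}

Many questions in extremal combinatorics ask which color patterns must occur
in a properly edge-colored complete graph. Rainbow patterns have received the
most attention, and they lie behind the proof of Ringel's conjecture for large
trees by Montgomery, Pokrovskiy and Sudakov~\cite{MPS}. Conlon and
Tyomkyn~\cite{CT} asked instead when a small pattern must occur several times.

Two subgraphs of an edge-colored graph are \emph{color-isomorphic} if some
isomorphism between them preserves the color of every edge. Given a graph $H$
and integers $k,n\geqslant 2$, consider the proper edge-colorings of $K_{n}$
in which no $k$ vertex-disjoint copies of $H$ are pairwise color-isomorphic.
The least number of colors in such a coloring is denoted by $f_{k}(n,H)$. The
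edges at a single vertex show that $f_{k}(n,H)\geqslant n-1$. In the other
direction, probabilistic and random algebraic constructions give the following
bounds, which we quote only for comparison.

\begin{theorem}[\cite{CT}]\label{thm:CT}
Let $H$ be a graph with $v$ vertices and $e\geqslant 1$ edges.\medskip

\noindent\emph{(i)} For each $k\geqslant 2$, we have
$f_{k}(n,H)=O(\max\{n,n^{\frac{kv-2}{(k-1)e}}\})$.\medskip

\noindent\emph{(ii)} If $H$ is not a forest, then $f_{k}(n,H)=O(n)$ for some
$k$ depending only on $H$.
\end{theorem}

For non-bipartite $H$, Conlon and Tyomkyn showed that one may take $k=2$ in
(ii). The smallest remaining case is the subject of one of their questions.

\begin{problem}[\cite{CT}]\label{problem:two}
Is $f_{2}(n,C_{4})$ linear in $n$?
\end{problem}

For three copies of $C_{4}$, Theorem~\ref{thm:CT}~(i) gives
$O(n^{\frac{5}{4}})$ colors. The correct order was found by Ge, Jing, Xu and
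Zhang.

\begin{theorem}[\cite{GJXZ}]\label{thm:main}
$f_{3}(n,C_{4})=\Theta(n)$. Consequently, $f_{k}(n,C_{4})=\Theta(n)$ for every
$k\geqslant 3$.
\end{theorem}

Their proof, the only earlier one we know of, colors $xy$ by $x^{2}+xy+y^{2}$
modulo a prime for which $-3$ is a non-residue. After treating a degenerate
case, they eliminate three unknowns from the equations of a four-cycle and
arrive at a quartic. They compute its coefficients, check that these cannot
all vanish, and use the choice of vertex set to pass from four roots to two.

Our main purpose is to give a simpler proof of Theorem~\ref{thm:main}, based
on the polynomial $(x-y)^{2}+x+y$. With this choice, the colors of a
four-cycle directly give the square of the alternating sum of its vertices,
and the colors together with this sum give the cycle. There is no quartic to
compute or analyze, and no quadratic residue condition on the prime. The only
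outside result used is Bertrand's postulate: for every integer
$N\geqslant 2$, there is a prime strictly between $N$ and $2N$.

The construction in \cite{GJXZ} gives $f_{3}(n,C_{4})\leqslant(3+o(1))n$. A
few more lines improve this constant.

\begin{theorem}\label{thm:constant}
If $p\geqslant n$ is an odd prime, then $f_{3}(n,C_{4})\leqslant 2p$. In
particular,
\begin{equation*}
f_{3}(n,C_{4})\leqslant(2+o(1))n.
\end{equation*}
\end{theorem}

Section~\ref{section:C4} contains the whole proof of Theorem~\ref{thm:main},
and Section~\ref{section:constant} that of Theorem~\ref{thm:constant}.
Section~\ref{section:remarks} explains the choice of polynomial and discusses
what is left open.

\section{The cycle $C_{4}$}\label{section:C4}

Throughout, $p$ is an odd prime and
\begin{equation*}
P(x,y)=(x-y)^{2}+x+y\in\mathbb{F}_{p}[x,y].
\end{equation*}
Since $P$ is symmetric, it defines an edge-coloring of the complete graph on
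$\mathbb{F}_{p}$. We first show that no sequence of colors appears on more
than two labeled four-cycles, and then pass to a set of vertices on which the
coloring is proper. Three ideas here come from \cite{GJXZ}: coloring by a
symmetric quadratic over $\mathbb{F}_{p}$, using the sum and difference of
opposite vertices as variables, and obtaining a proper coloring by restricting
the vertex set.

\begin{lemma}\label{lem:two}
For any $a,b,c,d\in\mathbb{F}_{p}$, at most two quadruples $(x,y,z,w)$ of
distinct elements of $\mathbb{F}_{p}$ satisfy
\begin{equation*}
P(x,y)=a,\qquad P(y,z)=b,\qquad P(z,w)=c,\qquad P(w,x)=d.
\end{equation*}
\end{lemma}

\begin{proof}
Write $x=r+u$, $z=r-u$, $y=s+v$ and $w=s-v$, so that $uv\neq 0$, and put
$m=r-s$. For $\varepsilon,\delta\in\{1,-1\}$, expanding
$(m+\varepsilon u-\delta v)^{2}$ gives
\begin{equation}\label{eq:expand}
P(r+\varepsilon u,s+\delta v)=A+\varepsilon B+\delta C-2\varepsilon\delta D,
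\end{equation}
where
\begin{gather*}
A=m^{2}+u^{2}+v^{2}+r+s,\\
B=u(1+2m),\qquad C=v(1-2m),\qquad D=uv.
\end{gather*}
The four values of (\ref{eq:expand}) are $a,b,c,d$, so the colors determine
$A,B,C,D$:
\begin{align*}
4A&=a+b+c+d, & 4B&=a-b-c+d,\\
4C&=a+b-c-d, & 8D&=-a+b-c+d.
\end{align*}
As $D\neq 0$, we have
\begin{equation*}
1-4m^{2}=\frac{BC}{D},
\end{equation*}
which leaves at most two values of $m$. Fix one of them. The elements $1+2m$
and $1-2m$ are not both zero, so $B$ determines $u$ or $C$ determines $v$, and
then $uv=D\neq 0$ determines the other. Finally, $A$ determines $r+s$, which
together with $r-s=m$ gives $r$ and $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a prime $p$ with $4n<p<8n$. Label the vertices of $K_{n}$ by the even
integers $2,4,\ldots,2n$, which are distinct modulo $p$, and give the edge
$xy$ the color $P(x,y)\in\mathbb{F}_{p}$. For distinct vertices $x,y,z$, we
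have
\begin{equation}\label{eq:proper}
P(x,y)-P(x,z)=(y-z)(y+z-2x+1).
\end{equation}
The last factor is an odd integer of absolute value less than $4n$, so neither
factor is divisible by $p$. Hence the coloring is proper.

Three vertex-disjoint color-isomorphic copies of $C_{4}$, with their vertices
listed in corresponding cyclic orders, would give three quadruples with the
same sequence of colors. Lemma~\ref{lem:two} rules this out. Therefore, for
all $k\geqslant 3$,
\begin{equation*}
n-1\leqslant f_{k}(n,C_{4})\leqslant f_{3}(n,C_{4})\leqslant p<8n.\qedhere
\end{equation*}
\end{proof}

\section{An improved bound for $f_{3}(n,C_{4})$}\label{section:constant}

Lemma~\ref{lem:two} holds on all of $\mathbb{F}_{p}$, so we may keep every
vertex and split the color classes instead. Conlon and
Tyomkyn~\cite[Proposition~2.4]{CT} make such refinements with Vizing's
theorem. In our case one parity bit is enough.

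\begin{proof}[Proof of Theorem~\ref{thm:constant}]
For $t\in\mathbb{F}_{p}$, let $\langle t\rangle$ be the integer representing
$t$ with $|\langle t\rangle|\leqslant\frac{p-1}{2}$. Identify the vertices of
$K_{n}$ with any $n$ elements of $\mathbb{F}_{p}$, and set
\begin{equation*}
\chi(xy)=\big(P(x,y),\ \langle y-x\rangle\bmod 2\big).
\end{equation*}
This is well defined because $\langle -t\rangle=-\langle t\rangle$, and it
uses at most $2p$ colors. By Lemma~\ref{lem:two}, the first coordinate already
excludes three vertex-disjoint color-isomorphic copies of $C_{4}$.

Suppose that $\chi(xy)=\chi(xz)$ for distinct $x,y,z$, and put
$i=\langle y-x\rangle$ and $j=\langle z-x\rangle$. The integer $i+j+1$ is
divisible by $p$, by Equation~(\ref{eq:proper}), and it is odd, since $i$ and
$j$ have the same parity. Thus $|i+j+1|\geqslant p$. But $i\neq j$ gives
$|i+j|\leqslant p-2$, a contradiction. So $\chi$ is proper and
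$f_{3}(n,C_{4})\leqslant 2p$. By the prime number theorem, we may take
$p=(1+o(1))n$.
\end{proof}

\section{Concluding remarks}\label{section:remarks}

The polynomial $P$ is a perturbation of the classical coloring $x+y$, which is
used in \cite{CT} to settle the case of odd cycles. Under that coloring, the
edges of a four-cycle receive the colors $r+s\pm u\pm v$, so the only
parameter lost is $m=r-s$. Adding $(x-y)^{2}$ restores it up to sign. The
added term does not change when all vertices are translated by the same
amount, which is why $r+s$ occurs only in $A$, and only linearly.

Our argument does not answer Problem~\ref{problem:two}. In fact, no proper
coloring with fewer than $\binom{n}{2}$ colors determines every labeled
four-cycle uniquely. Such a coloring has two disjoint edges $yz$ and $wx$ of
the same color, and then $(x,y,z,w)$ and $(y,x,w,z)$ have the same sequence of
colors. A positive answer would thus have to allow for overlapping solutions.

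Ge, Jing, Xu and Zhang~\cite{GJXZ} also asked for the least $k$ that makes
$f_{k}(n,C_{2\ell})$ linear when $\ell\geqslant 3$. Janzer~\cite{Janzer}
proved that
\begin{equation*}
f_{k}(n,C_{2\ell})=\Omega\big(n^{\frac{k}{k-1}\cdot\frac{\ell-1}{\ell}}\big)
\end{equation*}
for all fixed $k,\ell\geqslant 2$. For $k=3$, this is superlinear whenever
$\ell\geqslant 4$, which singles out the following case of their question.

\begin{problem}
Is $f_{3}(n,C_{6})$ linear in $n$?
\end{problem}

\end{document}
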